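# Shorter Proofs for Nonlinear Representations of the Canonical Commutation Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florig and Summers determined which square-integrable perturbations of the free Bose field define representations of the canonical commutation relations, and which of those of finite degree are quasi-equivalent to a Fock or quasifree representation. We give simpler proofs under the same hypotheses. The Weyl relations follow from Green's theorem on a triangle. The equivalence theorems follow from one criterion, the finiteness of an expected particle number. Mixed states are reduced to pure ones by showing that a top eigenvector of a quasifree density matrix is a vacuum.

## I. Introduction

With infinitely many degrees of freedom, the canonical commutation relations (CCR) have many inequivalent irreducible regular representations. The best known come from affine transformations of the Fock field, and Shale's theorem [15] decides when a symplectic transformation leads back to the Fock representation. Quadratic transformations were treated by Proksch, Reents and Summers [12]. Robinson [13], [14] constructed quadratic and polynomial representations directly in Weyl form. Florig and Summers [8] then considered transformations modelled on

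$$q_k\mapsto q_k,\qquad p_k\mapsto p_k+F_k(q_1,q_2,\dots),$$

where the $F_k$ need only be square-integrable for the Gaussian measure, and the test functions may be restricted to any dense subspace.

Their main result has two parts. First, the transformation defines a representation exactly when the one-form $\sum F_k\,dq_k$ is real and closed [8, Theorems 3.1.5 and 3.1.6]. Second, in finite degree, quasi-equivalence with a Fock, pure quasifree or general quasifree representation is decided by Hilbert–Schmidt conditions [8, Theorems 5.6, 5.7 and 5.10]. We prove all five statements, as Theorem 3.2, Corollary 3.3 and Theorems 5.3–5.5, without using any result of [8]. The irreducibility criterion of that paper and its realization of quasifree states by linear transformations are separate matters, which we do not treat.

For the first part, we write the perturbed Weyl operator as a translation times the exponential of a line integral. This replaces the adapted bases and Hermite series of [8].

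For the second part, we apply a second moment argument to the number operator of the *target* representation. In the original vacuum, its second moment is controlled by the square of its mean. This makes the mean finite whenever the two representations are quasi-equivalent. The mean splits over the degrees of the perturbation, and the Hilbert–Schmidt conditions can be read off. One estimate thus replaces three separate ones in [8]. We also avoid the strong graph limits, the symplectic normal forms, and the inductive classification of implementable coherent transformations [8, Lemmas 5.4, 5.5, 5.8 and Propositions 4.2, 4.4, 5.9].

Several ingredients are borrowed. The gauge transformation in Lemma 3.1 and the computation for necessity in Theorem 3.2 come from [8]. So does the device of approximating the vacuum and absorbing the error [8, (5.4)], which we use in a form akin to the Paley–Zygmund inequality. Writing Weyl operators as translations times multipliers goes back to Araki [1]. The sources for Chapter IV are given there. The comparison of two quasifree states [2] has recently been simplified in [5], but that work does not cover the non-Gaussian states arising here.

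Chapter II fixes notation, and Chapter III characterizes the canonical perturbations. Chapter IV gives two ways to recognize a Fock representation. Chapter V proves the equivalence theorems.

## II. Notation and Standard Facts

Let $H$ be a separable real Hilbert space with an orthogonal complex structure $J$, and let $\sigma(f,g)=\langle Jf,g\rangle$. Fix an orthogonal decomposition $H=V\oplus JV$. We write $f=f_1+Jf_2$ with $f_1,f_2\in V$, and $Pf=Jf_2$. For a dense subspace $D\subset H$, the algebra $\mathcal A(D)$ is generated by unitaries satisfying

$$W(f)W(g)=e^{-i\sigma(f,g)/2}W(f+g),\qquad f,g\in D. \tag{2.1}$$

Every *Weyl system*, that is, every family of unitaries satisfying (2.1), represents $\mathcal A(D)$. Quasi-equivalence is denoted by $\approx$. If $\pi_0$ is irreducible, $\pi\approx\pi_0$ means that $\pi$ is a multiple of $\pi_0$. A real-linear operator on a subspace is called Hilbert–Schmidt if it is bounded and its closure is Hilbert–Schmidt. Complex scalar products are antilinear in the first variable.

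We realize Fock space as $L^2=L^2(Q,d\mu)$, with vacuum $\Omega=1$ and centered Gaussian coordinates $x(v)$, $v\in V$, of variance $\|v\|^2/2$. Let $P_m$ project onto the $m$-particle space, and put

$$\mathcal P_m=\operatorname{ran}(P_0+\dots+P_m),\qquad \mathcal P=\bigcup_m\mathcal P_m .$$

On $\mathcal P$, the derivative in the direction $v$ is $\partial_v=\sqrt2\,a(v)$, and its adjoint is $\partial_v^*=2x(v)-\partial_v$. The momentum $p(v)$ and the field $\Phi(f)$ are the self-adjoint closures of

$$-i\partial_v+ix(v)\qquad\text{and}\qquad x(f_1)+p(f_2).$$

The unitaries $T_v=e^{ip(v)}$ form a strongly continuous representation of $V$. For multiplication operators, $T_vFT_v^{-1}=F(\cdot+v)$.

We use three standard estimates [10]. For $F\in L^2$, $\varphi\in\mathcal P_j$, $\psi\in\mathcal P_m$ and an orthonormal basis $\{e_k\}$ of $V$,

$$\|F(\cdot+v)\|_1\le e^{\|v\|^2}\|F\|, \tag{2.2}$$

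$$\varphi\psi\in\mathcal P_{j+m},\qquad \|\varphi\psi\|\le 3^{(j+m)/2}\|\varphi\|\,\|\psi\|, \tag{2.3}$$

$$\sum_k\|\partial_{e_k}\psi\|^2\le 2m\|\psi\|^2. \tag{2.4}$$

They follow, respectively, from the Cameron–Martin formula, from the hypercontractive bound $\|\psi\|_4\le3^{m/2}\|\psi\|$, and from the formula for the number operator. For $\psi\in\mathcal P$, Taylor's formula $\psi(\cdot+v)=\sum_j\partial_v^j\psi/j!$ is a finite sum.

**Definition 2.1.** *Let $\Lambda:D\to L^2$ be real-linear, with $D\subset H$ dense. Let $\Phi_\Lambda(f)$ be the closure of $\Phi(f)+\Lambda f$, defined on the intersection of the two domains. We write $\Lambda\in\mathcal L_{CCR}$ if these operators are self-adjoint and*

$$\pi_\Lambda(W(f))=e^{i\Phi_\Lambda(f)}$$

*is a regular representation of $\mathcal A(D)$. We say that $\Lambda$ has finite degree if its range lies in some $\mathcal P_n$.*

A state on $\mathcal A(D)$ is *quasifree* if

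$$\omega(W(f))=e^{il(f)-s(f,f)/4}$$

for a real linear form $l$ and a real scalar product $s$. On the completion $H_s$ of $D$ one then has $\sigma(f,g)=s(Cf,g)$ for an antisymmetric contraction $C$. If $\omega$ is pure, then $C$ is an orthogonal complex structure, and the GNS representation $\pi_\omega$ is $e^{il(f)}$ times the Fock representation over $(H_s,C)$ [11].

## III. Perturbations of Arbitrary Degree

We first exponentiate a single perturbed field. For $h\in V$ and real $F\in L^2$, put

$$\theta(h,F)=\int_0^1F(\cdot+th)\,dt.$$

**Lemma 3.1.** *The operator $p(h)+F$ is essentially self-adjoint on $D(p(h))\cap L^\infty$. Its closure $X(h,F)$ satisfies*

$$e^{iX(h,F)}=e^{i\theta(h,F)}T_h, \tag{3.1}$$

*and this unitary is strongly continuous in $(h,F)$.*

*Proof.* For $h=0$ the first two claims are clear. Otherwise write $x=yh+x'$ with $y=x(h)/\|h\|^2$, so that $y$ and $x'$ are independent. Multiplication by a Gaussian in $y$ turns $p(h)$ into $-i\partial/\partial y$ for Lebesgue measure. Hence $D(p(h))\cap L^\infty$ is a core for $p(h)$.

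By Fubini's theorem,

$$G(yh+x')=\int_0^yF(th+x')\,dt$$

is locally absolutely continuous in $y$ for almost every $x'$. Since $F\psi\in L^2$ for bounded $\psi$, the product rule shows that $e^{\pm iG}$ preserve this core and that $e^{-iG}p(h)e^{iG}=p(h)+F$ on it. This proves essential self-adjointness. It also proves (3.1), because $G(\cdot+h)-G=\theta(h,F)$.

By (2.2), $\|\theta(h,F)\|_1\le e^{\|h\|^2}\|F\|$. For $F\in\mathcal P$, Taylor's formula shows that $\theta(h,F)$ is continuous in $h$. By density, $\theta$ is jointly continuous with values in $L^1$, and so $e^{i\theta}$ is strongly continuous. ∎

A symmetric extension of an essentially self-adjoint operator has the same closure. Thus $X(h,F)$ extends $p(h)+F$ on $D(p(h))\cap D(F)$. Likewise, whenever $\Lambda f$ is real,

$$\Phi_\Lambda(f)=X(f_2,F_f),\qquad F_f=x(f_1)+\Lambda f .$$

We can now characterize $\mathcal L_{CCR}$.

**Theorem 3.2.** *A real-linear map $\Lambda:D\to L^2$ belongs to $\mathcal L_{CCR}$ if and only if every $\Lambda f$ is real-valued and*

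$$\partial_{g_2}P_m\Lambda f=\partial_{f_2}P_m\Lambda g\qquad(f,g\in D,\ m\ge1). \tag{3.2}$$

*Condition (3.2) can also be written $a(Pg)P_m\Lambda f=a(Pf)P_m\Lambda g$. It is equivalent to*

$$\langle\Lambda f,a^*(Pg)\psi\rangle=\langle\Lambda g,a^*(Pf)\psi\rangle \tag{3.3}$$

*for all $f,g\in D$ and $\psi\in D(a^*(Pf))\cap D(a^*(Pg))$.*

*Proof.* We have $a(Pf)=-i\partial_{f_2}/\sqrt2$. So (3.3) for $\psi\in\operatorname{ran}P_{m-1}$ is (3.2), and summing over $m$ recovers (3.3).

Assume reality and (3.2), and suppose first that $\Lambda$ has finite degree. Then

$$\partial_{g_2}F_f-\partial_{f_2}F_g=\langle f_1,g_2\rangle-\langle f_2,g_1\rangle=\sigma(f,g).$$

The functions

$$A(r,t)=F_f(\cdot+rf_2+tg_2),\qquad B(r,t)=F_g(\cdot+rf_2+tg_2)$$

are therefore polynomials in $(r,t)$, with coefficients in $\mathcal P$, satisfying $\partial_tA-\partial_rB=\sigma(f,g)$. Green's theorem on the triangle with vertices $(0,0),(1,0),(1,1)$ gives

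$$\theta(f_2,F_f)+\theta(g_2,F_g)(\cdot+f_2)-\theta(f_2+g_2,F_{f+g})=\oint(A\,dr+B\,dt)=-\tfrac12\sigma(f,g).$$

By (3.1), this yields the Weyl relation. For general $\Lambda$, apply the result to $(P_0+\dots+P_m)\Lambda$ and let $m\to\infty$, using the continuity in Lemma 3.1. Regularity holds because $\Phi_\Lambda(tf)=t\Phi_\Lambda(f)$ for $t\neq0$.

Conversely, let $\Lambda\in\mathcal L_{CCR}$. The functions $\psi=e^{ix(v)}$ form a total set and lie in the domain of every $\Phi_\Lambda(f)$. Symmetry of $\Phi_\Lambda(f)$, tested on $\Omega$ and $\psi$, shows that $\Lambda f$ is real. Differentiating the Weyl relations gives

$$\langle\Phi_\Lambda(f)\Omega,\Phi_\Lambda(g)\psi\rangle-\langle\Phi_\Lambda(g)\Omega,\Phi_\Lambda(f)\psi\rangle=i\sigma(f,g)\langle\Omega,\psi\rangle .$$

Subtract the same identity for $\Lambda=0$. The terms quadratic in $\Lambda$ cancel. Since $\Phi(g)\psi-\overline{\Phi(g)\Omega}\,\psi=i\partial_{g_2}^*\psi$, what remains is

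$$\langle\Lambda f,\partial_{g_2}^*\psi\rangle=\langle\Lambda g,\partial_{f_2}^*\psi\rangle .$$

Replace $v$ by $tv$ and differentiate repeatedly at $t=0$. The identity then holds for $\psi=x(v)^j$. The powers with $j\le m$ span a dense subspace of $\mathcal P_m$, on which the creation operators are bounded. This proves (3.2). ∎

The second characterization in [8] is a direct consequence.

**Corollary 3.3.** *If $\Lambda\in\mathcal L_{CCR}$, then $\Lambda v$ is a constant function for each $v\in V\cap D$, and $\Lambda$ extends to an element of $\mathcal L_{CCR}$ with domain $D+V$.*

*If $V\subset D$, a real-linear map $\Lambda:D\to L^2$ belongs to $\mathcal L_{CCR}$ if and only if its values are real, its values on $V$ are constants, and*

$$\langle\Lambda Jv_1,\,:\!x(v_2)x(v_3)\cdots x(v_m)\!:\,\rangle=\langle\Lambda Jv_2,\,:\!x(v_1)x(v_3)\cdots x(v_m)\!:\,\rangle$$

*for all $m\ge2$ and $v_1,\dots,v_m\in V\cap JD$.*

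*Proof.* For $v\in V\cap D$, (3.2) says that $\partial_{f_2}P_m\Lambda v=0$. The vectors $f_2$, $f\in D$, are dense in $V$, so $P_m\Lambda v=0$ for $m\ge1$. Extend the real linear form $\Lambda|_{V\cap D}$ to $V$. The resulting map on $D+V$ still satisfies (3.2).

If $V\subset D$, then $D=V\oplus(D\cap JV)$, and $V\cap JD$ is dense in $V$. When one argument lies in $V$, (3.2) is the constancy condition. When both lie in $JV$, it is the displayed identity, as one sees by testing against the Wick monomials $:\!x(v_3)\cdots x(v_m)\!:$, which form a total set. ∎

Condition (3.2) treats each degree separately. Hence, if $\Lambda\in\mathcal L_{CCR}$, so are

$$P_1\Lambda,\qquad \Lambda_{\rm lin}=(P_0+P_1)\Lambda,\qquad \Lambda_q=\Lambda-\Lambda_{\rm lin}.$$

Write $P_1\Lambda f=x(Sf)$ with $Sf\in V$, and put $Kf=f+Sf$. Then $\Phi_{P_1\Lambda}(f)=\Phi(Kf)$, so $K$ preserves $\sigma$.

By Corollary 3.3, $\Lambda_q$ vanishes on $V\cap D$. We extend it to $D+V$ by setting it equal to zero on $V$. Then

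$$Kf-f\in V,\qquad \Lambda_qKf=\Lambda_qf\qquad(f\in D). \tag{3.4}$$

Any extension to $D+V$ in $\mathcal L_{CCR}$ without a constant term must vanish on $V$. So on $\operatorname{ran}K$ our $\Lambda_q$ is the operator denoted $(\Lambda-P_0\Lambda-P_1\Lambda)_{max}$ in [8].

## IV. Recognizing Fock Representations

Let $H'$ be a real Hilbert space with norm $|\cdot|$ and orthogonal complex structure $J'$. Choose an orthonormal basis of the form $\{u_k,J'u_k\}$. For a Weyl system $e^{i\Psi(f)}$ over $H'$, put

$$b_k=\tfrac1{\sqrt2}\big(\Psi(u_k)+i\Psi(J'u_k)\big). \tag{4.1}$$

The next lemma is a version of the number operator criterion of Dell'Antonio, Doplicher and Ruelle [7] and Chaiken [6]; see also [4, Theorem 5.2.14]. We include the short proof.

**Lemma 4.1.** *Suppose the Weyl system is strongly continuous in $f$, and that $\sum_k\|b_k\psi\|^2<\infty$ for a dense set of vectors $\psi$. Then it is a multiple of the Fock representation over $(H',J')$.*

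*Proof.* By the Stone–von Neumann theorem, the number operators of the individual modes commute and have spectrum in $\{0,1,2,\dots\}$. For a finite set $I$, let $E_I$ project onto the common kernel of those with $k\notin I$. Then

$$\|\psi-E_I\psi\|^2\le\sum_{k\notin I}\|b_k\psi\|^2,$$

so the ranges of the $E_I$ have dense union. By the same theorem, $\operatorname{ran}E_I$ is generated from $\operatorname{ran}E_\emptyset$ by the Weyl operators of the modes in $I$. Thus $\operatorname{ran}E_\emptyset$ is cyclic.

Finally, $E_\emptyset e^{i\Psi(f)}E_\emptyset=e^{-|f|^2/4}E_\emptyset$ when $f$ involves finitely many modes, and hence for all $f$ by continuity. An orthonormal basis of $\operatorname{ran}E_\emptyset$ therefore generates mutually orthogonal Fock representations which fill the space. ∎

The second result will remove mixed states from the problem. Its conclusion is familiar from the structure theory of quasifree states; compare [3] for density matrices on Fock space. Identity (4.3) below is Holevo's commutation operator identity for Gaussian states [9, Chapter V]. Applying it to a top eigenvector gives a direct proof.

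**Proposition 4.2.** *If an irreducible representation $\pi_0$ of $\mathcal A(D)$ is quasi-equivalent to $\pi_\omega$ for a quasifree state $\omega$, then $\pi_0$ is the GNS representation of a pure quasifree state.*

*Proof.* After multiplying the Weyl operators by $e^{-il(f)}$, we may assume $l=0$. For $g\in D$, the number $\omega(W(-g)W(-f)W(f')W(g))$ tends to $1$ when $f$ and $f'$ approach the same point of $H_s$. Hence $\pi_\omega$ extends to a strongly continuous Weyl system over $H_s$. Since $\pi_\omega$ is a multiple of $\pi_0$, the latter has such an extension $W_0(f)=e^{i\Psi(f)}$ as well, and there is a density matrix $\rho$ with

$$\operatorname{tr}(W_0(f)\rho)=e^{-s(f,f)/4}\qquad(f\in H_s).$$

If $Cf=0$, then $W_0(f)$ is a scalar by irreducibility, and this formula forces $f=0$. So the polar decomposition $C=J'|C|$ has $J'$ orthogonal and $|C|$ with dense range.

The formula also shows that $\Psi(f)\rho^{1/2}$ is Hilbert–Schmidt, with squared norm $s(f,f)/2$. Thus $A_f=\Psi(f)\rho$ is trace class. Differentiating $\operatorname{tr}(W_0(g)W_0(tf)\rho)$ at $t=0$, and then taking adjoints, gives

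$$\begin{aligned}
\operatorname{tr}(W_0(g)A_f)&=\tfrac12\big(is(f,g)+\sigma(f,g)\big)e^{-s(g,g)/4},\\
\operatorname{tr}(W_0(g)A_f^*)&=\tfrac12\big(is(f,g)-\sigma(f,g)\big)e^{-s(g,g)/4}.
\end{aligned} \tag{4.2}$$

By irreducibility, these traces determine a trace class operator. Therefore $A_f$ is real-linear in $f$, and $s(Cf,g)=\sigma(f,g)$ gives

$$A_{Cf}+A_{Cf}^*=i(A_f-A_f^*). \tag{4.3}$$

Let $\xi$ be a unit eigenvector of $\rho$ for its largest eigenvalue $\lambda$, and put $\eta(f)=\Psi(f)\xi$. Then $A_f\xi=\lambda\eta(f)$ and $A_f^*\xi=\rho\eta(f)$. The map $\eta$ is real-linear, and it is bounded because $\lambda\|\eta(f)\|^2\le s(f,f)/2$. Applying (4.3) to $\xi$, we find

$$\eta\, C=iR\,\eta,\qquad R=(\lambda-\rho)(\lambda+\rho)^{-1}\ge0 .$$

Consequently $\eta\,|C|^2=R^2\eta$. Approximating the square root by real polynomials gives $\eta\,|C|=R\eta$. Thus $\eta J'|C|=i\eta|C|$, and so $\eta J'=i\eta$.

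This is the equation of a vacuum vector. Indeed, let $\chi(t)=\langle\xi,W_0(tf)\xi\rangle$. The Weyl relations give

$$\langle\eta(J'f),W_0(tf)\xi\rangle=\langle\xi,W_0(tf)\eta(J'f)\rangle+t\sigma(f,J'f)\chi(t).$$

Since $\eta(J'f)=i\eta(f)$, this reads $-\chi'=\chi'+t\,s(|C|f,f)\chi$. Hence

$$\langle\xi,W_0(f)\xi\rangle=e^{-s(|C|f,f)/4}.$$

The vector state of $\xi$ is therefore quasifree. Because $\pi_0$ is irreducible, this state is pure and $\xi$ is cyclic. ∎

## V. Perturbations of Finite Degree

Throughout this chapter, $\Lambda\in\mathcal L_{CCR}$ has domain $D$ and range in $\mathcal P_n$, where $n\ge1$. We begin with the second moment argument.

**Lemma 5.1.** *Let $\mathcal Y$ be a family of symmetric operators whose domains contain the unit vector $\Omega$ and a dense set $\mathcal E$. Suppose that $\sup_{Y\in\mathcal Y}\|Y\xi\|<\infty$ for each $\xi\in\mathcal E$, and that for some $c>0$,*

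$$\|Y\Omega\|\le c\,\big(1+|\langle\Omega,Y\Omega\rangle|\big)\qquad(Y\in\mathcal Y).$$

*Then $\sup_{Y\in\mathcal Y}|\langle\Omega,Y\Omega\rangle|<\infty$.*

*Proof.* Choose $\xi\in\mathcal E$ with $\|\Omega-\xi\|\le1/(2c)$. Then

$$|\langle\Omega,Y\Omega\rangle|\le|\langle Y\xi,\Omega\rangle|+|\langle\Omega-\xi,Y\Omega\rangle|\le\|Y\xi\|+\tfrac12\big(1+|\langle\Omega,Y\Omega\rangle|\big).\qquad∎$$

Let $\omega$ be a pure quasifree state on $\mathcal A(D)$, with data $l$ and $s$. Write $H'=H_s$, $J'=C$ and $|f|=s(f,f)^{1/2}$, and fix an orthonormal basis $\{u_k,J'u_k\}$ of $H'$. For $f\in D$, put $\Psi(f)=\Phi_\Lambda(f)-l(f)$ and

$$\phi(f)=\Psi(f)\Omega=x(f_1)+ix(f_2)+\Lambda f-l(f)\in\mathcal P_n .$$

The vector $\phi(f)$ determines the whole operator $\Psi(f)$. With $h(f)=f_2$, we have $\operatorname{Im}\phi(f)=x(h(f))$, so $\|h(f)\|\le\sqrt2\|\phi(f)\|$. Moreover,

$$\Psi(f)=X\big(h(f),\operatorname{Re}\phi(f)\big),\qquad \Psi(f)\psi=-i\partial_{h(f)}\psi+\phi(f)\psi\quad(\psi\in\mathcal P). \tag{5.1}$$

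By (2.3), $\mathcal P$ lies in the domain of $\Psi(f)$ and is invariant under it.

If $\phi$ is bounded for the norm $|\cdot|$, then $\phi$ and $h$ extend continuously to $H'$, and (5.1) defines $\Psi(f)$ for all $f\in H'$. By Lemma 3.1, $e^{i\Psi(f)}$ is then a strongly continuous Weyl system over $H'$.

The following criterion says that $\pi_\Lambda\approx\pi_\omega$ exactly when $\Omega$ has a finite expected number of $\omega$-particles.

**Theorem 5.2.** *One has $\pi_\Lambda\approx\pi_\omega$ if and only if $\phi$ is bounded for $|\cdot|$ and*

$$\sum_k\|\phi(u_k)+i\phi(J'u_k)\|^2<\infty. \tag{5.2}$$

*Proof.* Both directions rest on one estimate. Suppose $\phi$ is bounded, and define $b_k$ by (4.1). For a finite set $I$, put $M_I=\sum_{k\in I}\|b_k\Omega\|^2$. Condition (5.2) says that $\sup_IM_I<\infty$. By (5.1), for $\psi\in\mathcal P_m$,

$$b_k\psi=(b_k\Omega)\,\psi+\tfrac1{\sqrt2}\big(\partial_{h(J'u_k)}\psi-i\partial_{h(u_k)}\psi\big).$$

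By (2.4), the map $f\mapsto\partial_{h(f)}\psi$ has squared Hilbert–Schmidt norm at most $2m\|h\|^2\|\psi\|^2$. Together with (2.3), this gives

$$\sum_{k\in I}\|b_k\psi\|^2\le\big(2\cdot3^{n+m}M_I+4m\|h\|^2\big)\|\psi\|^2\le c_m(1+M_I)\|\psi\|^2, \tag{5.3}$$

with $c_m$ independent of $I$. If (5.2) holds, Lemma 4.1 therefore applies with the dense set $\mathcal P$, and $\pi_\Lambda\approx\pi_\omega$.

Conversely, suppose $\pi_\Lambda\approx\pi_\omega$. Then $L^2$ can be identified with $\mathcal F(H')\otimes\mathcal K$, where $\mathcal F(H')$ is the symmetric Fock space with field $\Phi'$, in such a way that $\Psi(f)=\Phi'(f)\otimes1$ for $f\in D$. Let $\mathcal E$ be the dense set of vectors with a bounded number of particles in the first factor. We apply Lemma 5.1 twice.

First take $Y=\Psi(f)^2$, for $f\in D$ with $|f|\le1$. If $\xi\in\mathcal E$ has at most $d$ particles, the usual Fock space bound gives $\|Y\xi\|\le2(d+2)\|\xi\|$. By (5.1), (2.3) and (2.4),

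$$\|Y\Omega\|=\|\Psi(f)\phi(f)\|\le(2\sqrt n+3^n)\|\phi(f)\|^2=(2\sqrt n+3^n)\langle\Omega,Y\Omega\rangle .$$

The lemma shows that $\phi$ is bounded. By strong continuity, $\Psi(f)=\Phi'(f)\otimes1$ then holds for all $f\in H'$.

Now take $Y=N_I=\sum_{k\in I}b_k^*b_k$, on the domain $\mathcal P+\mathcal E$. This operator counts the particles in the modes $I$, so $\|N_I\xi\|\le d\|\xi\|$ for $\xi$ as above. Also $\langle\Omega,N_I\Omega\rangle=M_I$ and $N_I\Omega\in\mathcal P_{2n}$. The Cauchy–Schwarz inequality and (5.3) give

$$\|N_I\Omega\|^2=\sum_{k\in I}\langle b_kN_I\Omega,b_k\Omega\rangle\le\big(c_{2n}(1+M_I)M_I\big)^{1/2}\,\|N_I\Omega\| .$$

Thus $\|N_I\Omega\|\le\sqrt{c_{2n}}\,(1+M_I)$. The lemma gives $\sup_IM_I<\infty$, which is (5.2). ∎

To apply the criterion, note that for a bounded map $\Gamma:H'\to L^2$ with real values,

$$\sum_k\|\Gamma u_k+i\Gamma J'u_k\|^2=\|\Gamma\|_{HS}^2 . \tag{5.4}$$

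The Fock case [8, Theorem 5.6] is now immediate.

**Theorem 5.3.** *The representation $\pi_\Lambda$ is quasi-equivalent to the restriction of the Fock representation to $\mathcal A(D)$ if and only if $\Lambda$ is Hilbert–Schmidt.*

*Proof.* The restriction is irreducible, since $D$ is dense. It is $\pi_\omega$ with $l=0$ and $(H',J')=(H,J)$. Here $\phi(f)=\Phi(f)\Omega+\Lambda f$. The first term is bounded, and it drops out of (5.2) because $\Phi(Jf)\Omega=i\Phi(f)\Omega$. Apply (5.4). ∎

Next comes the pure quasifree case [8, Theorem 5.7]. The operators $K$, $\Lambda_{\rm lin}$ and $\Lambda_q$ were defined at the end of Chapter III.

**Theorem 5.4.** *Let $\omega$ be a pure quasifree state on $\mathcal A(D)$. Then $\pi_\Lambda\approx\pi_\omega$ if and only if*

*(i) $\pi_{\Lambda_{\rm lin}}\approx\pi_\omega$, and*

*(ii) the restriction of $\Lambda_q$ to $\operatorname{ran}K\subset H$ is Hilbert–Schmidt.*

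*Proof.* Write $\phi=\phi_{\rm lin}+\Lambda_q$, where $\phi_{\rm lin}$ is the corresponding map for $\Lambda_{\rm lin}$. The two summands take values in $\mathcal P_1$ and $\mathcal P_1^\perp$. So $\phi$ satisfies the conditions of Theorem 5.2 exactly when both summands do. For $\phi_{\rm lin}$ these conditions are (i). For $\Lambda_q$ they say, by (5.4), that $\Lambda_q|_D$ is Hilbert–Schmidt for the norm $|\cdot|$.

Assume (i). Then $\|Kf\|=\sqrt2\|P_1\phi_{\rm lin}(f)\|\le c|f|$ for some $c$. Since $K$ preserves $\sigma$, also

$$|f|=\sup_{g\in D,\ |g|\le1}|\sigma(f,g)|=\sup_{g\in D,\ |g|\le1}|\sigma(Kf,Kg)|\le c\|Kf\| .$$

Thus $K$ extends to a topological isomorphism of $H'$ onto $\overline{\operatorname{ran}K}$. By (3.4), the condition on $\Lambda_q|_D$ is equivalent to (ii). ∎

Finally, Proposition 4.2 gives the result for general quasifree states [8, Theorem 5.10].

**Theorem 5.5.** *Assume that $\pi_\Lambda$ and $\pi_{P_1\Lambda}$ are irreducible, and let $\omega$ be any quasifree state on $\mathcal A(D)$. Then $\pi_\Lambda\approx\pi_\omega$ if and only if*

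*(i) $\pi_{\Lambda_{\rm lin}}\approx\pi_\omega$, and*

*(ii) the operator $(1-P_0-P_1)\Lambda$ on $D\subset H$ is Hilbert–Schmidt.*

*Proof.* The Weyl operators of $\pi_{\Lambda_{\rm lin}}$ and $\pi_{P_1\Lambda}$ differ by scalars, so $\pi_{\Lambda_{\rm lin}}$ is irreducible too. Each side of the asserted equivalence therefore makes $\pi_\omega$ quasi-equivalent to an irreducible representation. By Proposition 4.2, we may assume that $\omega$ is pure. It remains to compare (ii) with condition (ii) of Theorem 5.4.

The range of $K$ is dense. Otherwise a nonzero $g\perp\operatorname{ran}K$ would give the nonscalar operator $e^{i\Phi(Jg)}$ in the commutant of $\pi_{P_1\Lambda}$.

Suppose the restriction of $\Lambda_q$ to one of the dense subspaces $D$ and $\operatorname{ran}K$ has a Hilbert–Schmidt extension $\Gamma$ to $H$. By continuity, $\Gamma$ has real values, satisfies (3.2), and has $P_0\Gamma=0$. By Theorem 3.2 and Corollary 3.3, it vanishes on $V$. Hence $\Gamma Kf=\Gamma f$ for $f\in D$, and (3.4) shows that $\Gamma$ agrees with $\Lambda_q$ on the other subspace as well. The two conditions are therefore equivalent. ∎
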